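\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\bT}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sS}{\mathsf S}
\newcommand{\naive}{\mathrm{naive}}
\newcommand{\Dsg}{\mathsf D_{\mathsf{sg}}}
\newcommand{\rDsg}{\mathsf D^{\mathsf{rel}}_{\mathsf{sg}}}
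\newcommand{\into}{\hookrightarrow}
\newcommand{\xra}[1]{\xrightarrow{#1}}
\newcommand{\per}[1]{\langle #1\rangle}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\uEnd}{\underline{\operatorname{End}}}
\newcommand{\HomMF}{\uHom_{\mathrm{MF}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\RPerf}{RPerf}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
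\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\title[Matrix factorizations over stacks]{Matrix factorizations over
stacks of arbitrary cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burke and Walker proved that, for a section of a very ample line bundle
on a projective scheme, morphisms of matrix factorizations are
hypercohomology classes, and that for a regular section matrix
factorizations are equivalent to the relative singularity category of the
zero locus. We determine how far these theorems extend to algebraic
stacks with enough vector bundles. The second holds for every section of
every line bundle, with no further hypothesis. For stacks of finite type
over a Noetherian ring, the first holds for all sections exactly when a
vanishing condition on twisted cohomology is satisfied. This condition is
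strictly weaker than finite cohomological dimension. For quotients of
affine varieties by reductive groups, we show that hypercohomology always
computes a completion of the group of morphisms.
\end{abstract}
\maketitle

\section{Introduction}

Matrix factorizations were introduced by Eisenbud \cite{Ei} to describe
free resolutions over a hypersurface ring. By work of Buchweitz \cite{Bu}
and Orlov \cite{Or04}, their homotopy category is the singularity
category of the hypersurface, that is, its bounded derived category
modulo perfect complexes. In the global theory one starts with a scheme
or algebraic stack $X$, a line bundle $\cL$ and a section $W$ of $\cL$. A
matrix factorization is then a diagram of vector bundles
\[ \cE^{-1}\to \cE^0\to \cE^{-1}\otimes\cL \]
in which both composites are $W$. Following Polishchuk and Vaintrob
\cite{PV}, one divides the naive homotopy category by the locally
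contractible objects. We write $[MF(X,\cL,W)]$ for the result.

Burke and Walker \cite{BW} proved two theorems about this category when
$X$ is projective over a Noetherian ring and $\cL=\cO_X(1)$. The first
compares it with the category $[MF(X,\cL,W)]_\bH$ in which morphisms are
degree zero hypercohomology classes of a mapping complex
$\HomMF(\bE,\bF)$. It says that the natural functor
\[ \gamma\colon [MF(X,\cL,W)]\to[MF(X,\cL,W)]_\bH \]
is an equivalence. The second assumes also that the ring has finite Krull
dimension and that $W$ is a regular section, with zero locus $Y$. It
identifies $[MF(X,\cL,W)]$ with the relative singularity category
$\rDsg(Y\into X)$, formed by the objects of $\Dsg(Y)$ that are perfect
over $X$.

Both statements are known in other cases. Efimov and Positselski
\cite{EP}, extending work of Orlov \cite{Or12}, proved the second for
regular sections on separated Noetherian schemes with enough vector
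bundles. For stacks there is \cite[Theorem 3.14]{PV}, which treats
regular sections on smooth stacks over a field that have enough vector
bundles and finite cohomological dimension. Pippi \cite{Pi}, building on
Blanc, Robalo, To\"en and Vezzosi \cite{BRTV}, allowed an arbitrary
function on a Noetherian affine scheme by using the derived zero locus.
Descriptions of morphisms by \v Cech complexes, as in the first theorem,
appear in \cite{LP,LS} for regular schemes and in \cite{CKS} for smooth
Deligne--Mumford stacks in characteristic zero.

In all of these results $X$ has finite cohomological dimension. In
characteristic $p$ this excludes the quotient by a finite group as soon
as an element of order $p$ has a fixed point. It also excludes the
quotient of any representation of $\GL_r$ with $r\geq2$. We show that
beyond finite cohomological dimension the two theorems behave
differently.

All stacks in this paper are quasi-compact algebraic stacks with affine
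diagonal. Such a stack \emph{has enough vector bundles} if every
quasi-coherent sheaf is a quotient of a direct sum of vector bundles. Our
first result gives the exact range of the hypercohomology theorem.

\begin{introthm}\label{intro1}
Let $X$ be a stack of finite type over a Noetherian ring, with enough
vector bundles, and let $\cL$ be any line bundle on $X$. The following
are equivalent.
\begin{enumerate}
\item The functor $\gamma$ is an equivalence for every section $W$ of
$\cL$.
\item The functor $\gamma$ is full for $W=0$.
\item For each vector bundle $\cV$, one has
$H^i(X,\cV\otimes\cL^{-\lfloor i/2\rfloor})=0$ for $i\gg0$.
\item For each coherent sheaf $\cF$, one has
$H^i(X,\cF\otimes\cL^{-\lfloor i/2\rfloor})=0$ for $i\gg0$.
\end{enumerate}
\end{introthm}

For a separated Deligne--Mumford stack over a field, these conditions say
that the stack is tame. On the other hand, with $\cL$ trivial they hold in
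every characteristic for the stack of $m$-tuples of $r\times r$ matrices
up to conjugation, whose cohomological dimension can be infinite. See
Examples \ref{ex:tame} and \ref{ex:matrices}.

When the conditions fail, one would still like to compute morphisms.
Hypercohomology is obtained by totalizing a \v Cech bicomplex with direct
products. Write $\bH_\oplus$ for the groups obtained with direct sums.

\begin{introthm}\label{intro2}
Let $X=[\Spec A/G]$, where $A$ is a finitely generated algebra over a
field and $G$ is a reductive group, possibly disconnected or finite. For
a line bundle $\cL$, put
\[ R=\bigoplus_{n\geq0}H^{2n}(X,\cL^{-n}),\qquad
   I=\bigoplus_{n>0}H^{2n}(X,\cL^{-n}). \]
Let $\bE,\bF$ be matrix factorizations of any section of $\cL$. Then
$M=\bH^0_\oplus(X,\HomMF(\bE,\bF))$ is a finitely generated $R$-module,
\[ \Hom_{[MF]}(\bE,\bF)\cong(1+I)^{-1}M,\qquad
   \Hom_{[MF]_\bH}(\bE,\bF)\cong\varprojlim_n M/I^nM, \]
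and $\gamma$ is the natural inclusion.
\end{introthm}

For instance, let $\Z/p$ act trivially on the plane over a field $k$ of
characteristic $p$. On endomorphisms of the factorization $(x,y)$ of
$xy$, the functor $\gamma$ is the inclusion $k[z]_{(z)}\subset k[[z]]$.

In \cite{BW} the theorem on singularity categories is deduced from the
one on hypercohomology. Nevertheless, it remains true in all these cases.

\begin{introthm}\label{intro3}
Let $X$ be a stack with enough vector bundles, $\cL$ any line bundle, and
$W$ any section of $\cL$, with derived zero locus $Y$. There is an
equivalence of triangulated categories
\[ [MF(X,\cL,W)]\xra{\ \cong\ }\rDsg(Y\into X). \]
If $W$ is a regular section, then $Y$ is the ordinary zero locus and the
equivalence is the cokernel functor. If moreover $X$ is Noetherian and
regular, then its target is all of $\Dsg(Y)$.
\end{introthm}

In the first assertion $X$ need not be Noetherian, and no idempotent
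completion is taken. The last assertion removes the hypothesis of finite
cohomological dimension from the theorem of Polishchuk and Vaintrob. For
schemes, having enough vector bundles is also necessary for the first
assertion to hold for all $W$; see Proposition \ref{prop:necessary}.

The main work in Theorem \ref{intro1} lies in the implications
$(2)\Rightarrow(3)\Rightarrow(4)$. For the first, a counting argument
shows that fullness forces certain degree two extension classes to be
nilpotent. For the second, we map $X$ to a smooth stack over $\Z$ and use
generic flatness. Theorem \ref{intro3} is proved by globalizing the
method of \cite{BRTV,Pi}. Note that Theorem \ref{intro1} concerns all
sections at once. We obtain a criterion for a single nonzero $W$ only in
the setting of Theorem \ref{intro2}; see Corollary \ref{cor:single}.

\section{Matrix factorizations on a stack}

Fix a stack $X$, a line bundle $\cL$ and a section $W$. We write $\cF(n)$
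for $\cF\otimes\cL^{n}$, and we use the same letter for a map and its
twists. We also fix a smooth surjection $U\to X$ from an affine scheme.
Vector bundles have finite rank, and all sheaves of modules are
quasi-coherent.

By the theorem of Totaro and Gross (\cite{To}, \cite[Theorem A]{Gr}), $X$
has enough vector bundles if and only if $X\cong[T/\GL_r]$ for a
quasi-affine scheme $T$. A stack that is quasi-affine over one with
enough vector bundles again has enough. So does the classifying stack of
a product of general linear groups over $\Z$ \cite{Th87}.

\begin{defn}
A \emph{matrix factorization} $\bE$ of $W$ consists of vector bundles
$\cE^j$ for $j\in\Z$, identifications $\cE^{j+2}=\cE^j(1)$, and maps
$e\colon\cE^j\to\cE^{j+1}$ compatible with them, such that $e^2=W$. For
two factorizations $\bE=(\cE,e)$ and $\bF=(\cF,f)$, the \emph{mapping
complex} has in degree $q$ the sheaf of graded maps of degree $q$ that
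respect the identifications:
\[ \HomMF(\bE,\bF)^q=\uHom(\cE^0,\cF^q)\oplus\uHom(\cE^{-1},\cF^{q-1}),
   \qquad \partial g=fg-(-1)^qge. \]
Its global cycles of degree zero are the \emph{strict morphisms}. Taking
these modulo global boundaries gives the category
$[MF(X,\cL,W)]_\naive$, which is triangulated by the usual shifts and
cones.
\end{defn}

A factorization $\bE$ is \emph{locally contractible} if it is zero in the
naive category of $U$. As $U$ is affine, this holds if and only if
$\HomMF(\bE,\bE)$ is exact. So the notion is independent of $U$, agrees
with those of \cite{BW,PV}, and means ``contractible'' when $X$ is an
affine scheme. It is stable under pullback. If $\bE$ is locally
contractible, then $\HomMF(\bE,\bF)$ and $\HomMF(\bF,\bE)$ are exact for
every $\bF$.

\begin{defn}
The category $[MF]=[MF(X,\cL,W)]$ is the Verdier quotient of
$[MF]_\naive$ by the thick subcategory of locally contractible
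factorizations. A \emph{weak equivalence} is a strict morphism whose cone
is locally contractible.
\end{defn}

A \emph{twisted periodic complex} is a complex $\cC$ of sheaves with an
isomorphism $\cC[2]\cong\cC(1)$. Mapping complexes are examples.
Factorizations of zero are the twisted periodic complexes of vector
bundles. For a sheaf $\cF$ put
\[ \per{\cF}=\bigoplus_{n\in\Z}\cF(n)[-2n], \]
with zero differential. If $\cZ$ is the subcomplex of cycles of a twisted
periodic complex $\cC$, then each outer term of
\begin{equation}\label{eq:devissage}
0\to\cZ\to\cC\to\cC/\cZ\to0
\end{equation}
has zero differential, and so has the form $\per{\cF}\oplus\per{\cF'}[1]$.

We will use the following standard construction, first for $\cA=\cO_X$
and later for a Koszul algebra.

\begin{lem}\label{lem:resolve}
Assume $X$ has enough vector bundles. Let $\cA$ be a dg $\cO_X$-algebra
that is a bounded complex of vector bundles in degrees $\leq0$. Let $\cM$
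be a dg $\cA$-module that is perfect over $\cO_X$.
\begin{enumerate}
\item There is a quasi-isomorphism of dg modules $\cP\to\cM$, where $\cP$
is bounded above and its terms are vector bundles.
\item For any such $\cP$, if $\cM$ has Tor-amplitude in $[a,\infty)$ over
$\cO_X$, then $\tau_{\geq a}\cP=\cP/(\cP^{<a}+d\cP^{a-1})$ is a bounded
dg module whose terms are vector bundles, and $\cP\to\tau_{\geq a}\cP$ is
a quasi-isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose given $\cP_n\to\cM$, with $\cP_n$ bounded with vector bundle
terms, whose cone $\cN$ is exact in degrees $>n$. For $n\gg0$ we may take
$\cP_n=0$. Since $\cN$ is perfect, $\cH^n(\cN)$ is of finite type. Hence
there is a map from a vector bundle $\cV$ to the $n$-cycles of $\cN$ that
surjects onto $\cH^n(\cN)$. The two components of the induced map
$\cA\otimes\cV[-n]\to\cN$ define a differential on
$\cP_{n-1}=\cP_n\oplus(\cA\otimes\cV[-n])$ and an extension
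$\cP_{n-1}\to\cM$. The cone of this extension is the cone of
$\cA\otimes\cV[-n]\to\cN$, so it is exact in degrees $>n-1$. Only the
terms of degree $\leq n$ have changed, so $\cP=\bigcup\cP_n$ proves (1).

In (2), $\cP^{<a}+d\cP^{a-1}$ is an exact dg submodule. The sheaf
$\cP^a/d\cP^{a-1}$ is finitely presented, and it is flat by the
assumption on Tor-amplitude.
\end{proof}

\section{Two versions of hypercohomology}

Let $U_m$ be the fibre product of $m+1$ copies of $U$ over $X$. It is an
affine scheme, since $X$ has affine diagonal. For a sheaf $\cF$, the
\v Cech complex $\Gamma(U_\bullet,\cF)$ computes $H^*(X,\cF)$. In
particular, cohomology commutes with direct sums and with flat extension
of a base ring.

\begin{defn}
For a complex $\cC$, let $\bH^*(X,\cC)$ and $\bH^*_\oplus(X,\cC)$ be the
cohomology groups of the total complexes whose terms of degree $j$ are,
respectively,
\[ \prod_{m\geq0}\Gamma(U_m,\cC^{j-m})\quad\text{and}\quad
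   \bigoplus_{m\geq0}\Gamma(U_m,\cC^{j-m}). \]
We often omit $X$ from the notation.
\end{defn}

The first is the usual hypercohomology, and on a separated scheme it is
the group used in \cite{BW}. The distinction between the two
totalizations is familiar from the theory of derived categories of the
second kind \cite{Po}. There is a natural map $\bH_\oplus\to\bH$, which
is an isomorphism on complexes that are bounded below. We record four
properties.

\begin{enumerate}
\item[(H1)] Both functors take short exact sequences of complexes to long
exact sequences, because $\Gamma(U_m,-)$ is exact.
\item[(H2)] The functor $\bH$ vanishes on exact complexes. Indeed, one
constructs a primitive of a cocycle one \v Cech degree at a time,
starting with $m=0$.
\item[(H3)] One has
$\bH^*_\oplus(\cC)=\varinjlim_n\bH^*(\cC^{\geq-n})$, where
$\cC^{\geq-n}$ is the brutal truncation.
\item[(H4)] If $\cP$ is a bounded complex of vector bundles and $\cC$ is
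bounded below, then $\bH^0(\uHom(\cP,\cC))=\Hom_{D(\QCoh X)}(\cP,\cC)$.
Indeed, $U_m\to X$ is flat and affine, so there are no higher $\Ext$
groups from a vector bundle to a direct image from $U_m$.
\end{enumerate}
Directly from the definition,
\begin{equation}\label{eq:sumprod}
\bH^j_\oplus(\per{\cF})=\bigoplus_nH^{2n+j}(X,\cF(-n)),\qquad
\bH^j(\per{\cF})=\prod_nH^{2n+j}(X,\cF(-n)).
\end{equation}

\begin{defn}
The category $[MF]_\bH=[MF(X,\cL,W)]_\bH$ has matrix factorizations as
objects and $\bH^0(\HomMF(\bE,\bF))$ as groups of morphisms. Composition
is the \v Cech cup product.
\end{defn}

A strict morphism is a cocycle of \v Cech degree zero, so there is a
functor $[MF]_\naive\to[MF]_\bH$. By (H1), (H2) and Yoneda's lemma it
inverts weak equivalences. It therefore induces
$\gamma\colon[MF]\to[MF]_\bH$, and $\bH^0(\HomMF(\bE,-))$ is a
homological functor on $[MF]$.

Projection to \v Cech degree zero gives a functor from $[MF]_\bH$ to the
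naive category of $U$, which we call restriction to $U$. Its composite
with $\gamma$ is the pullback functor, which is triangulated and kills no
nonzero object of $[MF]$. Consequently:
\begin{equation}\label{eq:conservative}
\text{a morphism $\alpha$ of $[MF]$ is invertible if $\gamma(\alpha)|_U$
is invertible.}
\end{equation}

The next lemma replaces the Koszul complexes of \cite[Section 4]{BW} by
arbitrary resolutions of $\cO_X$.

\begin{lem}\label{lem:lift}
Assume $X$ has enough vector bundles, and put $\cC=\HomMF(\bE,\bF)$.
Every element of the image of $\bH^0_\oplus(\cC)\to\bH^0(\cC)$ lies in
$\gamma(\Hom_{[MF]}(\bE,\bF))$.
\end{lem}

\begin{proof}
By (H3) and (H4), such an element $\xi$ comes from a morphism
$\xi'\colon\cO_X\to\cC^{\geq-n}$ in $D(\QCoh X)$, for some $n\geq0$.
Represent $\xi'$ by chain maps $\cO_X\leftarrow\cM\to\cC^{\geq-n}$, the
first a quasi-isomorphism. Apply Lemma \ref{lem:resolve} to $\cM$ with
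$a=-n$. A chain map to a complex concentrated in degrees $\geq-n$ factors
through $\tau_{\geq-n}$. So we get a bounded complex of vector bundles
$\cP$, a quasi-isomorphism $s\colon\cP\to\cO_X$, and a chain map
$g\colon\cP\to\cC^{\geq-n}$ with $\xi's=g$ in $D(\QCoh X)$.

The tensor product $\cP\otimes\bE$ is a factorization of $W$. Since
$s|_U$ is a homotopy equivalence, $s\otimes1\colon\cP\otimes\bE\to\bE$ is
a weak equivalence. Under the isomorphism
$\HomMF(\cP\otimes\bE,\bF)\cong\uHom(\cP,\cC)$, the map $g$ corresponds
to a strict morphism $\tilde g$. By (H4), the equation $\xi's=g$ holds in
$\bH^0(\uHom(\cP,\cC^{\geq-n}))$. Its image in $\bH^0(\uHom(\cP,\cC))$
reads $\xi\circ\gamma(s\otimes1)=\gamma(\tilde g)$. Thus
$\xi=\gamma(\tilde g\circ(s\otimes1)^{-1})$.
\end{proof}

For faithfulness we use a well-known argument; compare
\cite[Lemma 3.16]{PV}.

\begin{lem}\label{lem:faithful}
Suppose that, for every $\bE$, the subfunctor
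$\gamma(\Hom_{[MF]}(\bE,-))$ of $\bH^0(\HomMF(\bE,-))$ is homological.
Then $\gamma$ is faithful. In particular, if $\gamma$ is full, then it is
an equivalence.
\end{lem}

\begin{proof}
Let $\alpha\colon\bE\to\bF$ satisfy $\gamma(\alpha)=0$, and choose a
distinguished triangle $\bG\xra{\beta}\bE\xra{\alpha}\bF\to\bG[1]$. By
hypothesis there is $\delta\colon\bE\to\bG$ with $\gamma(\beta\delta)=1$.
Then $\beta\delta$ is invertible by \eqref{eq:conservative}, and
$\alpha\beta\delta=0$ gives $\alpha=0$.
\end{proof}

\section{A criterion for equivalence of homotopy categories}

This section proves Theorem \ref{intro1}. We first name its vanishing
condition.

\begin{defn}
An object $\cF$ of $D^b(\QCoh X)$ is \emph{$\cL$-bounded} if, for each
$j\in\Z$, one has $H^{2n+j}(X,\cF(-n))=0$ for $n\gg0$.
\end{defn}

These objects form a thick subcategory. Any direct sum of copies of a
single $\cL$-bounded object is $\cL$-bounded. Vector bundles and coherent
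sheaves are stable under twisting, so Theorem \ref{intro1} can be
restated as follows.

\begin{thm}\label{thm:criterion}
Let $X$ be of finite type over a Noetherian ring $Q$, with enough vector
bundles. The following are equivalent.
\begin{enumerate}
\item $\gamma$ is an equivalence for every $W$.
\item $\gamma$ is full for $W=0$.
\item Every vector bundle is $\cL$-bounded.
\item Every coherent sheaf is $\cL$-bounded.
\end{enumerate}
\end{thm}

Sufficiency of the last condition holds more generally.

\begin{prop}\label{prop:sufficient}
Let $X$ have enough vector bundles. Suppose either that $X$ has finite
cohomological dimension, or that $X$ is Noetherian and every coherent
sheaf is $\cL$-bounded. Then $\gamma$ is an equivalence for every $W$.
\end{prop}

\begin{proof}
Let $\cC=\HomMF(\bE,\bF)$. By \eqref{eq:sumprod}, the map
$\bH^*_\oplus\to\bH^*$ is bijective on the outer terms of
\eqref{eq:devissage}. By (H1) it is bijective on $\cC$. Now apply Lemmas
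\ref{lem:lift} and \ref{lem:faithful}.
\end{proof}

The converse rests on three lemmas, in which $X$ and $Q$ are as in
Theorem \ref{thm:criterion}. For a vector bundle $\cB$, we regard a class
$\theta\in\Ext^2(\cB,\cB(-1))$ as an element of the graded ring
\[ \bigoplus_{n\geq0}\Ext^{2n}(\cB,\cB(-n))
   =\bigoplus_{n\geq0}H^{2n}(X,\uEnd(\cB)(-n)). \]
The first lemma is a variant of the tensor nilpotence theorem of Hopkins,
Neeman and Thomason; see \cite[Section 3]{Th97}.

\begin{lem}\label{lem:fibres}
If $\theta$ is nilpotent on $X\otimes_Q\kappa(\mathfrak p)$ for every
prime $\mathfrak p$ of $Q$, then $\theta$ is nilpotent.
\end{lem}

\begin{proof}
Suppose not. Choose an ideal $\mathfrak a$ maximal among those for which
$\theta$ is not nilpotent on $X\otimes_QQ/\mathfrak a$, and replace $Q$
and $X$ by $Q/\mathfrak a$ and $X\otimes_QQ/\mathfrak a$. For an ideal
sheaf $\cJ$ put
\[ H(\cJ)=\bigoplus_nH^{2n}(X,\cJ\otimes\uEnd(\cB)(-n)). \]
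For each nonzero $a\in Q$, some power of $\theta$ vanishes modulo $a$,
and so lies in the image of $H(a\cO_X)\to H(\cO_X)$. If $ab=0$, then the
images of $H(a\cO_X)$ and $H(b\cO_X)$ multiply to zero. As $\theta$ is
not nilpotent, $Q$ must be a domain.

The hypothesis at the generic point gives $f\theta^m=0$ for some $m$ and
some nonzero $f\in Q$. Since $X$ is Noetherian, multiplication by $f$ is
an isomorphism $f^r\cO_X\to f^{r+1}\cO_X$ for large $r$. Hence the image
of $H(f^{r+1}\cO_X)$ lies in $fH(\cO_X)$. It follows that
$\theta^l=f\eta$ for some $l$ and $\eta$. Then
$\theta^{l+m}=\eta f\theta^m=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:count}
If $\gamma$ is full for $W=0$, then for every vector bundle $\cB$, every
$\theta\in\Ext^2(\cB,\cB(-1))$ is nilpotent.
\end{lem}

\begin{proof}
By \eqref{eq:sumprod}, each set $S$ of positive integers defines an
element
\[ \theta_S=\sum_{n\in S}\theta^n\in
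   \prod_nH^{2n}(X,\uEnd(\cB)(-n))=\End_{[MF]_\bH}(\per{\cB}). \]
By fullness, $\theta_S=\gamma(s)^{-1}\gamma(g)$ for strict morphisms
$g,s\colon\per{\cB}\to\bG$ with $s$ a weak equivalence. Here $\bG$, $g$
and $s$ depend on $S$. Such an equation is preserved by any change of
base ring, since \v Cech complexes and contracting homotopies on $U$ can
be pulled back.

Suppose $\theta$ is not nilpotent. By Lemma \ref{lem:fibres} it is not
nilpotent on $X_k$, for some residue field $k$ of $Q$. The stack $X_k$,
its atlas $U_k$, and the pullbacks of $\cL$, $\cB$ and $\theta$ are
defined over a countable subfield $k_0\subset k$. Call the model $X_0$,
and put $A_n=H^{2n}(X_0,\uEnd(\cB)(-n))$. For any $k_0$-algebra
$\Lambda$, the endomorphisms of $\per{\cB}$ in the hypercohomology
category of $X_0\otimes\Lambda$ form the group
$\prod_n(A_n\otimes_{k_0}\Lambda)$.

Fix $S$. The pullbacks of $\bG,g,s$ to $X_k$, together with a contraction
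of $\cone(s)$ on $U_k$, are defined over a finitely generated
$k_0$-subalgebra $\Lambda\subset k$. The map
$\prod_n(A_n\otimes\Lambda)\to\prod_n(A_n\otimes k)$ is injective. So the
equation $\theta_S=\gamma(s)^{-1}\gamma(g)$ already holds over $\Lambda$.
By the Nullstellensatz there is a $k_0$-algebra map from $\Lambda$ to a
fixed algebraic closure $\bar k_0$. Therefore $\theta_S$ is in the image
of $\gamma$ on $X_0\otimes\bar k_0$, a stack that does not depend on $S$.

Vector bundles on this stack are descent data on finitely presented
modules over countable rings. There are countably many of them up to
isomorphism, and countably many maps between any two. Hence the morphism
sets of $[MF(X_0\otimes\bar k_0,\cL,0)]$ are countable. But the
uncountably many elements $\theta_S$ are distinct, because every
$\theta^n\in A_n$ is nonzero. This is a contradiction.
\end{proof}

On a singular stack a coherent sheaf need not have a finite resolution by
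vector bundles, and an infinite resolution gives no control of its
cohomology. The third lemma deals with this.

\begin{lem}\label{lem:coherent}
If every vector bundle on $X$ is $\cL$-bounded, then so is every coherent
sheaf.
\end{lem}

\begin{proof}
Suppose not. Let $\mathfrak p$ be maximal among the ideals of $Q$ that
annihilate some coherent sheaf that is not $\cL$-bounded, and let $\cF$
be such a sheaf. If $ab\in\mathfrak p$ with $a,b\notin\mathfrak p$, then
$a\cF$ and $\cF/a\cF$ are both $\cL$-bounded, which is impossible. So
$\mathfrak p$ is prime.

For $f\notin\mathfrak p$, the kernel and cokernel of
$f\colon\cF\to\cF$ are $\cL$-bounded. Thus, for fixed $j$ and $n\gg0$,
the element $f$ acts bijectively on $H^{2n+j}(X,\cF(-n))$, and this group
equals $H^{2n+j}(X,\cF[1/f](-n))$. We will reach a contradiction by
finding $f\notin\mathfrak p$ for which $\cF[1/f]$ is $\cL$-bounded.

Write $X=[T/\GL_r]$, with $T$ quasi-affine and of finite type over $Q$.
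There are a finitely generated subring $Q_0\subset Q$ and a model
$X_0=[T_0/\GL_r]$, with $T_0$ quasi-affine and of finite type over $Q_0$,
on which $\cL$ and $\cF$ have models $\cL_0$ and $\cF_0$. Put
$\mathfrak p_0=\mathfrak p\cap Q_0$ and $D=Q_0/\mathfrak p_0$. Replacing
$\cF_0$ by $\cF_0/\mathfrak p_0\cF_0$ does not change its pullback to
$X$, so we may assume that $\cF_0$ is a sheaf of $D$-modules.

The torsor $T_0$ and the line bundle $\cL_0$ define a quasi-affine
morphism of finite type
\[ \pi\colon X_0\to B=B(\GL_r\times\GL_1)_\Z. \]
The sheaf $\pi_*\cO_{X_0}$ is the union of its coherent subsheaves, and
each of these is a quotient of a vector bundle. Taking the subsheaf large
enough gives an immersion $X_0\to\Spec_B\Sym\cV$, with $\cV$ a vector
bundle on $B$. Factor it through a closed immersion $i\colon X_0\to Z$
into an open substack $Z$. The stack $Z$ is smooth and of finite type
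over $\Z$, and it has enough vector bundles. So every sheaf on $Z$ has a
finite flat resolution, and $\cG=i_*\cF_0$ has a finite resolution by
vector bundles. The composite $g\colon X\to X_0\to Z$ is affine, and
$\cL$ is the pullback of a line bundle on $Z$.

The ring $D$ is a finitely generated domain. By generic regularity and
generic flatness, there is $f\in Q_0\smallsetminus\mathfrak p_0$ such
that $D_f$ is regular and $\cF_0[1/f]$ is flat over $D_f$. We have
\[ \cN:=g_*(\cF[1/f])=\cG[1/f]\otimes_{D_f}(Q/\mathfrak p_0Q)_f. \]
Since $D_f$ has finite global dimension, the second factor has a finite
projective resolution. By flatness, $\cN$ then has a finite resolution by
direct summands of direct sums of copies of $\cG[1/f]$. There is also the
telescope sequence
\[ 0\to\bigoplus_{l\geq0}\cG\to\bigoplus_{l\geq0}\cG\to\cG[1/f]\to0. \]
Hence $\cN$ lies in the thick subcategory of $D^b(\QCoh Z)$ generated by
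the direct sums of copies of $\cG$. Now $\mathbf Lg^*\cG$ is a bounded
complex of vector bundles, so it is $\cL$-bounded by hypothesis. It
follows that $\mathbf Lg^*\cN$ is $\cL$-bounded.

Finally, as $\cN$ is a direct image under $g$, the unit
$\cN\to g_*\mathbf Lg^*\cN$ is a split monomorphism. By the projection
formula and the affineness of $g$, the group $H^l(X,\cF[1/f](-n))$ is
therefore a direct summand of $H^l(X,(\mathbf Lg^*\cN)(-n))$ for all $l$
and $n$. So $\cF[1/f]$ is $\cL$-bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The implication $(1)\Rightarrow(2)$ is clear, $(3)\Rightarrow(4)$ is
Lemma \ref{lem:coherent}, and $(4)\Rightarrow(1)$ is Proposition
\ref{prop:sufficient}. Assume (2).

Let $\cC$ be a locally contractible factorization of zero. It is split
exact on $U$, so its sheaf $\cB$ of degree zero cycles is a vector
bundle, and $\cC^{\geq-2n}$ is quasi-isomorphic to $\cB(-n)[2n]$. The
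inclusion $\cC^{\geq0}\to\cC^{\geq-2}$ defines a class
$\theta\in\Ext^2(\cB,\cB(-1))$. By periodicity, the inclusion
$\cC^{\geq-2n}\to\cC^{\geq-2n-2m}$ is $\theta^m(-n)[2n]$. This is zero
for large $m$ by Lemma \ref{lem:count}, so $\bH^*_\oplus(\cC)=0$ by (H3).
Thus $\bH^*_\oplus$ inverts weak equivalences between factorizations of
zero.

For any factorization $\bG$ of zero we have
$\HomMF(\per{\cO_X},\bG)=\bG$. Let $\cV$ be a vector bundle, and let
$\xi\in\bH^0(\per{\cV}[j])$. By fullness,
$\xi=\gamma(s)^{-1}\gamma(g)$ for a strict morphism
$g\colon\per{\cO_X}\to\bG$ and a weak equivalence
$s\colon\per{\cV}[j]\to\bG$. The morphism $g$ defines a class in
$\bH^0_\oplus(\bG)$, and $s$ induces bijections on both $\bH^0_\oplus$
and $\bH^0$. Hence $\xi$ comes from $\bH^0_\oplus(\per{\cV}[j])$. So the
sum and the product in \eqref{eq:sumprod} agree for $\cV$ and every $j$.
This is (3).
\end{proof}

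\begin{ex}\label{ex:tame}
Let $X$ be a separated Deligne--Mumford stack of finite type over a field
of characteristic $p>0$, with enough vector bundles, and let $\cL$ be
arbitrary. Then the conditions of Theorem \ref{thm:criterion} hold if and
only if all stabilizers have order prime to $p$.

Indeed, if they do, then direct image to the coarse space is exact, and
$X$ has finite cohomological dimension. Otherwise, since the order of the
stabilizer is a constructible function, some closed point has a geometric
stabilizer $G$ of order divisible by $p$. Let $\cF$ be the structure
sheaf of its residual gerbe, and $\kappa$ its residue field. Then
$H^{2n}(X,\cF(-n))\otimes_\kappa\bar\kappa=H^{2n}(G,\chi^{-n})$ for a
character $\chi$ of $G$. This is nonzero for infinitely many $n$, because
$\chi$ has finite order and $H^*(G,\bar\kappa)$ has a homogeneous element
of positive degree that is not nilpotent \cite{Qu}.
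\end{ex}

\section{Hom-sets and their completions}

We now compute morphisms without assuming that $\gamma$ is an
equivalence. The complex $\per{\cO_X}$ is a sheaf of commutative graded
algebras, and every twisted periodic complex $\cC$ is a dg module over
it. So the commutative rings
\[ R=\bH^0_\oplus(\per{\cO_X})=\bigoplus_{n\geq0}H^{2n}(X,\cL^{-n}),
\qquad \widehat R=\bH^0(\per{\cO_X})=\prod_{n\geq0}H^{2n}(X,\cL^{-n}) \]
act by cup product on $\bH^*_\oplus(\cC)$ and on $\bH^*(\cC)$,
respectively. The actions are compatible with each other and with the
long exact sequences (H1). Let $I\subset R$ be the ideal of elements of
positive degree. Consider the following condition.
\begin{enumerate}
\item[(FG)] The ring $R$ is Noetherian, and $\bH^j_\oplus(\per{\cF})$ is
a finitely generated $R$-module for every coherent sheaf $\cF$ and every
$j$.
\end{enumerate}

\begin{lem}\label{lem:fg}
A stack $X=[\Spec A/G]$ as in Theorem \ref{intro2} has enough vector
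bundles, and it satisfies \textup{(FG)} for every $\cL$.
\end{lem}

\begin{proof}
Every equivariant $A$-module is a quotient of a sum of modules
$A\otimes V$, with $V$ a finite-dimensional representation. This proves
the first claim.

Touz\'e and van der Kallen \cite[Theorems 1.1 and 1.5]{TvdK} prove the
following. If $G$ acts rationally on a finitely generated commutative
algebra $A'$, then $H^*(G,A')$ is a finitely generated algebra, and
$H^*(G,N)$ is a Noetherian module over it for every finitely generated
equivariant $A'$-module $N$. Apply this to the algebra and module
corresponding to $\bigoplus_{n\geq0}\cL^{-n}$ and
$\bigoplus_{n\geq0}\cF(-n)$. We find that
$\bigoplus_{m,n\geq0}H^{2m}(X,\cL^{-n})$ is a finitely generated
commutative algebra, and that $\bigoplus_{i,n\geq0}H^i(X,\cF(-n))$ is a
finitely generated module over it.

Grade both by the cohomological degree minus $2n$. The degree zero part
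of a finitely generated $\Z$-graded commutative algebra is finitely
generated, and each component of a finitely generated graded module is
finitely generated over it. This gives (FG) for $j=0,1$. The other values
of $j$ follow by twisting $\cF$.
\end{proof}

Theorem \ref{intro2} is thus a special case of the next result.

\begin{thm}\label{thm:completion}
Let $X$ be Noetherian with enough vector bundles, and assume
\textup{(FG)}. For factorizations $\bE,\bF$ of any $W$, the $R$-module
$M=\bH^0_\oplus(\HomMF(\bE,\bF))$ is finitely generated, and
$\Hom_{[MF]_\bH}(\bE,\bF)$ is its $I$-adic completion $\widehat M$. The
functor $\gamma$ maps $\Hom_{[MF]}(\bE,\bF)$ bijectively onto
$(1+I)^{-1}M\subset\widehat M$.
\end{thm}

\begin{proof}
On a finitely generated graded $R$-module, the $I$-adic filtration and
the filtration by degree define the same topology. So $\widehat R$ is the
$I$-adic completion of $R$. It is flat over $R$ and faithfully flat over
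$(1+I)^{-1}R$. By \eqref{eq:sumprod}, the map
\[ \widehat R\otimes_R\bH^j_\oplus(\cC)\to\bH^j(\cC) \]
is bijective when $\cC=\per{\cF}$ with $\cF$ coherent. Now use
\eqref{eq:devissage} and the five lemma. For every twisted periodic
complex $\cC$ of coherent sheaves, we find that $\bH^j_\oplus(\cC)$ is
finitely generated and that the displayed map is bijective. This proves
the first two assertions.

Put $N(\bE,\bF)=(1+I)^{-1}M$. By faithful flatness it is a submodule of
$\widehat M$, and a weak equivalence $s\colon\bF\to\bG$ induces a
bijection $N(\bE,\bF)\to N(\bE,\bG)$. Hence $N(\bE,-)$ is a homological
functor on $[MF]$. It contains the classes of strict morphisms. Every
morphism of $[MF]$ has the form $s^{-1}g$ with $g$ strict and $s$ a weak
equivalence, so $\gamma$ takes values in $N$.

Conversely, let $\xi\in N(\bE,\bF)$, and choose $a\in I$ such that
$(1+a)\xi$ lies in the image of $M$. Lemma \ref{lem:lift} gives morphisms
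$\beta\colon\bE\to\bF$ and $\delta\colon\bF\to\bF$ in $[MF]$ with
$\gamma(\beta)=(1+a)\xi$ and $\gamma(\delta)=(1+a)1_\bF$. The class $a$
has no component of \v Cech degree zero, so $\gamma(\delta)|_U$ is the
identity. By \eqref{eq:conservative}, $\delta$ is invertible, and
$\xi=\gamma(\delta^{-1}\beta)$. Thus the image of $\gamma$ is exactly
$N$, and $\gamma$ is faithful by Lemma \ref{lem:faithful}.
\end{proof}

\begin{cor}\label{cor:single}
Let $X=[\Spec A/G]$ be as in Theorem \ref{intro2}.
\begin{enumerate}
\item For factorizations $\bE,\bF$ of a given $W$, the functor $\gamma$
is bijective on $\Hom_{[MF]}(\bE,\bF)$ if and only if this module is
annihilated by a power of $I$.
\item The functor $\gamma$ is an equivalence for every $W$ if and only if
$H^{2n}(X,\cL^{-n})=0$ for $n\gg0$.
\end{enumerate}
\end{cor}

\begin{proof}
A module annihilated by a power of $I$ is complete. This gives
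sufficiency in both parts. Necessity in (2) follows from Theorem
\ref{thm:criterion}.

Suppose no power of $I$ annihilates $(1+I)^{-1}M$. By Nakayama's lemma,
$I^nM/I^{n+1}M\neq0$ for all $n$. Let $k$ be the ground field, and choose
a model $(R',I',M')$ of $(R,I,M)$ over a countable subfield $k_0$. The
completion of $M'$ is uncountable, so it contains an element $\xi$
outside $(1+I')^{-1}M'$. If $(1+a)\xi=m$ in $\widehat M$ with $a\in I$
and $m\in M$, then a $k_0$-linear retraction $k\to k_0$ yields such an
equation with $a\in I'$ and $m\in M'$. This is impossible, so $\xi$ is
not in the image of $\gamma$.
\end{proof}

\begin{ex}\label{ex:matrices}
Let $G=\GL_r$ act by conjugation on $m$-tuples of $r\times r$ matrices,
and let $\cL$ be trivial. The coordinate ring $A$ has a good filtration
\cite{Do}, so $H^i(G,A)=0$ for $i>0$. Hence $\gamma$ is an equivalence
for every invariant function $W$. If the characteristic is $p>0$ and
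$r\geq2$, then the stabilizer of the origin contains $\Z/p$, and $X$ has
infinite cohomological dimension.
\end{ex}

\begin{ex}
Let $k$ have characteristic $p$ and let $G=\Z/p$. The even cohomology of
$G$ is $k[z]$, with $z$ of degree two, and the odd cohomology is free of
rank one over it. Take $X=\bA^2\times BG$, with $\cL$ trivial and $W=xy$,
and let $\bE=(\cO\xra{x}\cO\xra{y}\cO)$. For the atlas $\bA^2$, the
\v Cech bicomplex of $\HomMF(\bE,\bE)$ is the tensor product of the
cochain complex of $G$ with the mapping complex over $k[x,y]$. The latter
has cohomology $k$ in even degrees and zero in odd degrees. So
$R=k[x,y,z]$, $I=(z)$ and $M=k[z]$. Therefore
\[ \End_{[MF]}(\bE)=k[z]_{(z)},\qquad \End_{[MF]_\bH}(\bE)=k[[z]]. \]
Thus $\gamma$ can fail to be full for a regular section on a smooth
stack.
\end{ex}

\begin{rem}
The failure cannot be repaired by choosing a different complex of
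sheaves, because morphisms in $[MF]$ need not have Mayer--Vietoris
sequences. With $G$ as in the last example, take $X=\Spec k[t]\times BG$,
with $\cL$ trivial, $W=0$ and $\bE=\per{\cO_X}$. Over an open subset
$\Spec A$ of the line, each group $\Hom_{[MF]}(\bE,\bE[j])$ is free of
rank one over $S(A)=(1+zA[z])^{-1}A[z]$. The restriction maps to nonempty
open subsets are injective. So a Mayer--Vietoris sequence would make
\[ S(k[t,t^{-1}])\oplus S(k[t,(t-1)^{-1}])\to
   S(k[t,t^{-1},(t-1)^{-1}]) \]
surjective. The irreducible polynomial $q=t(t-1)+z$ is a unit in the
target. It vanishes at $(t,z)=(1,0)$ and at $(0,0)$, so both rings in the
source lie in $k[t,z]_{(q)}$. Hence $1/q$ is not in the image.
\end{rem}

\section{Comparison with the relative singularity category}

We turn to Theorem \ref{intro3}, whose proof does not use hypercohomology.
The derived zero locus $Y$ of $W$ has as structure sheaf the Koszul dg
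algebra $\cK=(\cL^{-1}\xra{W}\cO_X)$, placed in degrees $-1$ and $0$. A
dg $\cK$-module is a complex $(\cM,d)$ with maps
$h\colon\cM^j\to\cM^{j-1}(1)$ such that $dh+hd=W$ and $h^2=0$. Let
$D(\cK)$ be the derived category of these modules.

\begin{defn}
Let $\RPerf(Y\into X)\subset D(\cK)$ consist of the modules that are
perfect over $\cO_X$. Let $\Perf(Y)\subset\RPerf(Y\into X)$ consist of
those whose pullback to each affine scheme smooth over $X$ lies in the
thick subcategory generated by the pullback of $\cK$. Put
\[ \rDsg(Y\into X)=\RPerf(Y\into X)/\Perf(Y). \]
\end{defn}

\begin{rem}\label{rem:regular}
Suppose $X$ has enough vector bundles and $W$ is regular, so that
$\cK\to\cO_Y$ is a quasi-isomorphism onto the structure sheaf of the
ordinary zero locus. The construction of Lemma \ref{lem:resolve}, with
direct sums of vector bundles allowed, resolves any cohomologically
bounded above dg module by a module $\cP$ for which
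$\cP\to\cO_Y\otimes_\cK\cP$ is a quasi-isomorphism. So, as usual,
restriction of scalars is an equivalence $D^-(\QCoh Y)\to D^-(\cK)$. It
matches the two notions of perfect object. For Noetherian $X$ our
definition therefore agrees with that of \cite{BW}: $\rDsg(Y\into X)$ is
the full subcategory of $\Dsg(Y)=D^b(\coh Y)/\Perf(Y)$ of objects that
are perfect over $X$. If $X$ is also regular, this is all of $\Dsg(Y)$.
\end{rem}

Let $\sS$ be the homotopy category of bounded dg $\cK$-modules whose
terms are vector bundles. If $X$ has enough vector bundles, then
\begin{equation}\label{eq:strict}
\sS/\{\text{exact modules}\}\xra{\ \cong\ }\RPerf(Y\into X).
\end{equation}
This follows from two applications of the standard criterion for
localizing a subcategory. Lemma \ref{lem:resolve}(1) allows one to pass
from all modules that are perfect over $\cO_X$ to those that are bounded
above with vector bundle terms. Lemma \ref{lem:resolve}(2) allows one to
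pass from these to the bounded ones.

For $\cM$ in $\sS$, define a factorization of $W$ by
\[ \Phi(\cM)^j=\bigoplus_n\cM^{j-2n}(n),\qquad e=d+h. \]
This is a twisted form of the folding functor of
\cite[Section 2.4]{BRTV}. It preserves homotopies, shifts and cones, so
it is a triangulated functor $\sS\to[MF]_\naive$. In the other direction,
a factorization $\bE$ gives the dg module
\[ \Psi(\bE)=(\cE^{-1}\xra{e}\cE^0),\qquad
   h=e\colon\cE^0\to\cE^{-1}(1). \]
This construction is additive and functorial for strict morphisms, and
$\Phi\Psi$ is the identity. Every object of $\sS$ concentrated in degrees
$-1$ and $0$ has the form $\Psi(\bE)$. In particular, for a vector bundle
$\cV$, the module $\cK\otimes\cV$ corresponds to the contractible
factorization $\cV(-1)\xra{W}\cV\xra{1}\cV$.

The next lemma follows the idea of Pippi's structure theorem for dg
modules over a Koszul algebra on an affine scheme \cite{Pi}.

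\begin{lem}\label{lem:shorten}
Let $\cM\in\sS$ be concentrated in degrees $\geq a$. There are a
factorization $\bE$ and a morphism $\cM\to\Psi(\bE)[-a-1]$ in
$\RPerf(Y\into X)$ whose cone lies in $\Perf(Y)$.
\end{lem}

\begin{proof}
Say $\cM$ lies in degrees $[a,b]$. If $b\leq a+1$, there is nothing to
prove. Otherwise put $\cV=\cM^b$, and let $\cN$ be the cone of the
natural map $\cK\otimes\cV[-b]\to\cM$. Since $b-2\geq a$, this cone lies
in degrees $[a,b]$. Its last differential
$\cV\oplus\cM^{b-1}\to\cM^b$ is a split surjection. So the canonical
truncation $\cM'=\tau_{\leq b-1}\cN$ has vector bundle terms. It is a dg
submodule, because $h$ lowers degree, and it is quasi-isomorphic to
$\cN$. We obtain a morphism $\cM\to\cM'$ with cone
$\cK\otimes\cV[1-b]$, where $\cM'$ lies in degrees $[a,b-1]$. Conclude by
induction on $b$.
\end{proof}

\begin{lem}\label{lem:null}
Every nullhomotopic strict morphism $g\colon\bE\to\bF$ factors, by strict
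morphisms, through a factorization $\bT$ with $\Psi(\bT)\in\Perf(Y)$.
\end{lem}

\begin{proof}
Let $\bT$ have terms $\cE^j\oplus\cE^{j+1}$ and differential
$(x,y)\mapsto(y,Wx)$. Write $g=fs+se$, where $e$ and $f$ are the
differentials of $\bE$ and $\bF$. Then $x\mapsto(x,ex)$ and
$(x,y)\mapsto fsx+sy$ are strict morphisms $\bE\to\bT\to\bF$ with
composite $g$. The module $\Psi(\bT)$ is the direct sum of
$\cK\otimes\cE^1$ and the exact module $\cE^0\xra{1}\cE^0$.
\end{proof}

\begin{lem}\label{lem:kernel}
An object $\cM$ of $\sS$ lies in $\Perf(Y)$ if and only if $\Phi(\cM)$ is
locally contractible.
\end{lem}

\begin{proof}
Both conditions are tested on affine schemes smooth over $X$, so we may
assume that $X$ is an affine scheme.

Suppose first that $\cM$ is exact, and choose an $\cO_X$-linear $s$ with
$ds+sd=1$. Then
\[ (d+h)s+s(d+h)=1+(hs+sh) \]
on $\Phi(\cM)$. The map $hs+sh$ lowers the degree in $\cM$ by two, so it
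is nilpotent. Thus an automorphism of $\Phi(\cM)$ is nullhomotopic, and
$\Phi(\cM)$ is contractible. By \eqref{eq:strict}, $\Phi$ now induces a
triangulated functor $\RPerf(Y\into X)\to[MF]_\naive$. It kills $\cK$,
and hence all of $\Perf(Y)$.

Conversely, suppose $\Phi(\cM)$ is contractible, and take $\bE$ as in
Lemma \ref{lem:shorten}. By the previous paragraph,
$\bE[-a-1]\cong\Phi(\cM)$, so $\bE$ is contractible. Lemma
\ref{lem:null}, applied to $1_\bE$, shows that $\Psi(\bE)$ is a direct
summand of an object of $\Perf(Y)$. So $\Psi(\bE)$ and $\cM$ lie in
$\Perf(Y)$.
\end{proof}

By Lemma \ref{lem:null}, $\Psi$ induces a functor
$[MF]_\naive\to\rDsg(Y\into X)$. If $s$ is a weak equivalence, then
$\Phi(\cone\Psi(s))=\cone(s)$ is locally contractible, so $\Psi(s)$ is
invertible by Lemma \ref{lem:kernel}. For every stack $X$ we thus obtain
a functor
\[ \overline\Psi\colon[MF(X,\cL,W)]\to\rDsg(Y\into X). \]
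When $W$ is regular, $e\colon\cE^{-1}\to\cE^0$ is injective, and the
natural map $\Psi(\bE)\to\coker(e)$ is a quasi-isomorphism. In view of
Remark \ref{rem:regular}, the following statement completes the proof of
Theorem \ref{intro3}.

\begin{thm}\label{thm:sing}
If $X$ has enough vector bundles, then $\overline\Psi$ is an equivalence
of triangulated categories, for every $\cL$ and $W$.
\end{thm}

\begin{proof}
By \eqref{eq:strict} and Lemma \ref{lem:kernel}, $\Phi$ induces a
triangulated functor $\overline\Phi\colon\rDsg(Y\into X)\to[MF]$ that
kills no nonzero object. It therefore reflects isomorphisms. Since
$\overline\Phi\,\overline\Psi\cong1$, it is essentially surjective, and
it is surjective on morphisms between objects $\Psi(\bE)$ and
$\Psi(\bF)$. Apply Lemma \ref{lem:shorten} to any two objects, using the
same $a$ for both. They become isomorphic to $\Psi(\bE)[-a-1]$ and
$\Psi(\bF)[-a-1]$, so $\overline\Phi$ is full.

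The argument of Lemma \ref{lem:faithful} shows that a full triangulated
functor that reflects isomorphisms is faithful. Hence $\overline\Phi$ is
a triangulated equivalence, with quasi-inverse $\overline\Psi$.
\end{proof}

We finish by showing that, for schemes, the hypothesis of Theorem
\ref{thm:sing} cannot be weakened. The use of frame bundles follows
\cite{To,Gr}.

\begin{prop}\label{prop:necessary}
Let $X$ be a quasi-compact scheme with affine diagonal. If
$\overline\Psi$ is essentially surjective for some $\cL$ and $W=0$, then
$X$ has enough vector bundles.
\end{prop}

\begin{proof}
Choose a finite affine open cover $\{X_i\}$. By \cite[Lemma 3.4]{Th97}
there is a perfect complex $\cP_i$ with support $X\smallsetminus X_i$,
and we may take its terms to be quasi-coherent \cite[B.16]{TT}. Make it a
dg $\cK$-module with $h=0$, and choose $\bE_i$ with
$\overline\Psi(\bE_i)\cong\cP_i$. On an affine open subset, $\cP_i$ is
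quasi-isomorphic to a bounded complex of vector bundles $\cP$, and
applying $\overline\Phi$ there shows that $\bE_i$ is homotopy equivalent
to $\Phi(\cP)$. Hence $\bE_i\otimes\kappa(x)$ is exact if and only if
$x\in X_i$.

After splitting $X$ into finitely many open and closed pieces, we may
assume that all these bundles have constant rank. Discard any empty
$X_i$. Then all terms of $\bE_i$ have the same rank $r_i$. Let $T\to X$
be the fibre product of the frame bundles of $\cL$ and of the terms of
degrees $-1$ and $0$ of all the $\bE_i$. On $T$, the factorization
$\bE_i$ is a pair of square matrices whose two products are zero. It is
exact at a point if and only if their ranks there add up to at least
$r_i$. Equivalently, for some $l$, the product of an $l$-minor of the
first matrix and an $(r_i-l)$-minor of the second is nonzero there.

So the affine scheme $T\times_XX_i$ is a union of nonvanishing loci of
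global functions on $T$. Each such locus is a principal open subset of
$T\times_XX_i$, and hence is affine. Together they cover $T$, so $T$ is
quasi-affine. Thus $X$ is quasi-affine over the classifying stack of a
product of general linear groups, and it has enough vector bundles.
\end{proof}

\end{document}
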